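\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\algtext*{EndFor}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\opt}{\mathrm{OPT}}
\renewcommand{\phi}{\varphi}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}

\title{Choosy \(k\)-means++ and the Price of an \emph{Arbitrary} Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
A common variant of \(k\)-means++ draws \(\ell\) candidates in each round and keeps one. Grunau, \"Oz\"udo\u{g}ru, Rozho\v{n} and T\v{e}tek (SODA 2023) studied this algorithm when the choice is made by an arbitrary rule. For fixed \(\ell\), they placed its worst-case expected approximation ratio between \(\Omega(k^{1-1/\ell})\) and \(O(k^{2-1/\ell}\log k)\). They traced the gap to an \emph{\(\ell\)-point adversarial sampling process} and left its analysis as an open problem. We solve this problem and close the gap. For every fixed \(\ell\ge2\), the worst-case growth of the average weight in the process is \(\Theta(\log^{\ell-1}k)\), and the approximation ratio is
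\[
\Theta\bigl(k^{1-1/\ell}\log^{\ell}k\bigr).
\]
For general \(\ell\), we determine both quantities within a factor \(O(\min\{\ell,\log k\}^3)\). In particular, with \(\ell=\lfloor2+\ln k\rfloor\) candidates the ratio is \(k^{1+\ln2+o(1)}\).

The upper bounds build on the threshold method that Shah (2026) introduced for noisy \(k\)-means++: we attach a bounded supermartingale to each weight threshold and integrate over thresholds. The lower bounds need only a rule that follows a fixed ranking of the points.
\end{abstract}

\section{Introduction}

In the \(k\)-means problem we receive a finite multiset \(X\subset\R^d\) and seek a set \(C\) of \(k\) centers with small cost
\[
\phi(X,C)=\sum_{x\in X}\phi(x,C),\qquad \phi(x,C)=\min_{c\in C}\|x-c\|^2 .
\]
Let \(\opt_k(X)\) be the least possible cost; we assume that it is positive. The \(k\)-means++ algorithm of \citet{av2007} adds one center at a time, drawn from the \(D^2\)-distribution \(p_C(x)=\phi(x,C)/\phi(X,C)\), where \(p_\varnothing\) is uniform. Its worst-case expected approximation ratio was recently computed exactly by \citet{reddy2026}, and equals \(2\ln k+O(1)\).

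Implementations often draw \(\ell\) candidates per round and select one. For example, scikit-learn draws \(\ell=\lfloor2+\ln k\rfloor\) candidates and greedily selects the one that lowers the cost most. \citet{gort2023} proved that the greedy rule gives an \(O(\ell^3\log^3k)\) approximation. One might instead select by a cheap proxy for the cost, or by a learned prediction. They therefore also asked what can be guaranteed when nothing is known about the rule; see Algorithm~\ref{alg:rule}. The rule may be randomized, and may depend on the input, the history and the current candidates. Write
\[
R(k,\ell):=\sup\ \frac{\E[\phi(X,C_k)]}{\opt_k(X)},
\]
where the supremum is over all dimensions, inputs and rules.

\citet{gort2023} give a lower bound of \(\Omega(k^{1-1/\ell})\) and an upper bound of \(O(k^{2-1/\ell}\,\ell\log k)\). The upper bound loses a factor \(k\) in controlling the average cost of the optimal clusters that have no center yet. They isolate this difficulty as a process on \(k\) weighted elements, in which an adversary repeatedly sees up to \(\ell\) weight-proportional samples and deletes one of them (Definition~\ref{def:process}). Their open problem is to determine the factor \(g(k,\ell)\) by which the expected average weight can grow. We answer both questions. Throughout the paper,
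\[
\Lambda:=1+\frac{\ln k}{\ell},\qquad \lambda:=1+\min\{\ell,\ln k\}.
\]

\begin{theorem}[Main Theorem]\label{thm:main}
There are absolute constants \(c_1,c_2>0\) such that for all \(k\ge4\) and \(\ell\ge2\),
\[
\frac{c_1}{\lambda}\ \le\ \frac{R(k,\ell)}{\ell^2\,k^{1-1/\ell}\,\Lambda^{\ell}}\ \le\ c_2\lambda^2 .
\]
Moreover:
\begin{enumerate}
\item[(i)] for every fixed \(\ell\ge2\), \(R(k,\ell)=\Theta(k^{1-1/\ell}\log^\ell k)\);
\item[(ii)] for fixed \(\gamma>0\) and \(\ell=(\gamma+o(1))\ln k\), \(R(k,\ell)=k^{1+\gamma\ln(1+1/\gamma)+o(1)}\);
\item[(iii)] for \(\ell\ge\ln^2k\), \(R(k,\ell)=\Theta(\ell^2k^2)\), with absolute constants.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:process}
There are absolute constants \(c_1,c_2>0\) such that for all \(k,\ell\ge2\),
\[
c_1\lambda^{-1}\Lambda^{\ell-1}\ \le\ g(k,\ell)\ \le\ c_2\lambda^2\Lambda^{\ell-1}.
\]
In particular, \(g(k,\ell)=\Theta(\log^{\ell-1}k)\) for every fixed \(\ell\ge2\).
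\end{theorem}

Two candidates thus give the ratio \(\Theta(\sqrt k\log^2k)\), where the previous bounds were \(\Omega(\sqrt k)\) and \(O(k^{3/2}\log k)\). For \(\ell=\lfloor2+\ln k\rfloor\), the ratio is \(k^{1.693\ldots+o(1)}\), so both previous bounds were off by a power of \(k\). In this regime \(g(k,\ell)=k^{\ln2+o(1)}\), so no polynomial in \(\ell\) and \(\log k\) bounds \(g\).

\paragraph{Remark on the dependence on \(\ell\).}
The upper bound of \citet[Theorem~B.1]{gort2023} is stated without a restriction on \(\ell\). Part (iii) shows that some restriction is needed, since for fixed \(k\) the ratio grows quadratically in \(\ell\). The rule gains one factor of \(\ell\) when it picks a poor center for a cluster, and another when it wastes a round. We do not rely on that theorem.

\begin{algorithm}[t]
\caption{\(k\)-means++ with \(\ell\) candidates and an arbitrary rule}\label{alg:rule}
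\begin{algorithmic}[1]
\Require \(X\subset\R^d\), integers \(k\) and \(\ell\), and a selection rule
\State \(C_0\gets\varnothing\)
\For{\(j\gets1,\dots,k\)}
\State Draw \(\ell\) independent candidates from \(p_{C_{j-1}}\).
\State Let the rule select one candidate \(Y_j\), and put \(C_j\gets C_{j-1}\cup\{Y_j\}\).
\EndFor
\State \Return \(C_k\)
\end{algorithmic}
\end{algorithm}

\subsection{Techniques and earlier work}

For \(\ell=1\), the average cost of the uncovered clusters is a supermartingale. This fact drives the potential argument of \citet{dasgupta2013}. The recent sharper analyses of \citet{kn2026} and \citet{reddy2026} also concern a single sample, drawn exactly in proportion to cost. \citet{behs2020} considered sampling probabilities perturbed by a factor \(1\pm\varepsilon\), where the average need not be a supermartingale, and bounded its growth by \(O(\log k)\). \citet{gor2023} reduced this to a large constant, and \citet{shah2026} to \(1+O(\varepsilon)\).

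Our starting point is Shah's idea of giving up on the average as a potential. He classifies the elements relative to each weight threshold, finds a bounded supermartingale in the class sizes, and returns to the average through the layer-cake identity. His supermartingale needs both an upper and a lower bound on every deletion probability. With \(\ell\ge2\) candidates, only the upper bound remains: the adversary can shield a heavy element almost completely, but can speed up the deletion of a light one by a factor of at most \(\ell\).

We therefore use a statistic of the low class alone (Lemma~\ref{lem:supermartingale}). It shows that a large low class cannot disappear in the time that remains. If the low class is small at every threshold, integration over thresholds shows that the next deletions remove a lot of weight (Lemma~\ref{lem:layer}). The new ingredient is a deterministic barrier for the total weight, chosen so that these two alternatives meet (Lemma~\ref{lem:barrier}). The factor \(\Lambda^{\ell-1}\) comes from the recurrence defining this barrier, and essentially the same recurrence produces the weights in our lower bound.

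We borrow three further ideas. Indexing the game by a number of survivors, with a failure probability exponentially small in that number, follows \citet{gor2023}. The bound on covered clusters (Lemma~\ref{lem:covered}) and the outlier gadget in Section~\ref{sec:instance} come from \citet{gort2023}. The charging of wasted rounds follows \citet{dasgupta2013} and \citet{behs2020}.

\section{The Deletion Game}\label{sec:game}

We begin with the process of \citet{gort2023}. After round \(j\), let \(\cS_j\) be the set of surviving elements, \(w_j\) their weights, \(W_j\) their total weight, and \(\rho_j=W_j/|\cS_j|\) their average weight. We put \(\rho_j=0\) if \(\cS_j\) is empty. Nothing is deleted once the total weight is zero.

\begin{definition}[\(\ell\)-point process]\label{def:process}
There are \(k\) elements with given nonnegative weights, and \(k\) rounds. In each round an adaptive adversary requests at most \(\ell\) independent samples from the survivors, drawn in proportion to weight. It deletes one of the sampled elements, if there are any. It may then lower the remaining weights to any nonnegative values. We let \(g(k,\ell)\) be the supremum of \(\E[\rho_j]/\rho_0\) over all rounds \(j\), adversaries, and initial weights with \(\rho_0>0\).
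\end{definition}

For clustering we need a more permissive game. A rule may see a candidate from an uncovered cluster and still prefer one from a covered cluster, so the adversary can sometimes decline a deletion after seeing the samples.

\begin{definition}[\(\ell\)-capped game]\label{def:capped}
There are \(k\) elements with given nonnegative weights, and \(k\) rounds. Let \(\cE_j\) be the history through round \(j\). Each round either deletes one element or is \emph{idle}, and afterwards the weights may be lowered to any nonnegative values. The only constraint is that, when \(W_j>0\),
\begin{equation}\label{eq:cap}
\Pr(A\text{ is deleted in round }j+1\mid\cE_j)\le\ell\,\frac{w_j(A)}{W_j}
\qquad\text{for all }A\in\cS_j .
\end{equation}
\end{definition}

By a union bound over the samples, the \(\ell\)-point process is an \(\ell\)-capped game. A game with fewer rounds than elements can be padded with idle rounds.

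\subsection{Why the high-low statistic fails}

For a threshold \(t\) and a noise parameter \(\beta\), \citet{shah2026} calls an element high if its weight is at least \(\beta^2t\), and low if its weight is below \(t\). His supermartingale is the fraction of high elements among those that are high or low.

No fixed \(\beta\) makes this work when \(\ell\ge2\). Take one element of weight \(\beta^2t\) and \(k-1\) elements of weight \(t/2\), and delete the lightest of \(\ell\) samples. The high element is deleted with probability \(\pi\le(2\beta^2/(k-1))^\ell\), which is below \(1/k\) for large \(k\). The fraction starts at \(1/k\), and its expectation after one round is \((1-\pi)/(k-1)>1/k\).

\section{Upper Bound for the Deletion Game}\label{sec:upper}

The following theorem controls all rounds at once. It implies the upper bound in Theorem~\ref{thm:process}.

\begin{theorem}\label{thm:capped}
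Let \(k\ge1\), \(\ell\ge2\) and \(\Gamma:=10^4e^3\lambda^2\Lambda^{\ell-1}\). In every \(\ell\)-capped game on \(k\) elements, and for every integer \(t\ge1\),
\[
\Pr\Bigl(\max_j\rho_j>t\,\Gamma\rho_0\Bigr)\le2e^{-t}.
\]
Consequently, \(\E[\max_j\rho_j]\le3\Gamma\rho_0\).
\end{theorem}

\paragraph{Proof idea.}
Say that a round with total weight \(W\) takes time \(1/W\). By \eqref{eq:cap}, an element of weight \(\theta\) survives for time \(T\) with probability at least about \(e^{-\ell\theta T}\). Suppose that \(n\) elements of total weight \(b_n\) are all but exhausted in time \(T_n\). Then few of them can be lighter than \(\ln n/(\ell T_n)\). This suggests that the extreme case is
\[
T_{n+1}-T_n=\frac1{b_n},\qquad b_n-b_{n-1}\approx\frac{\ln n}{\ell T_n},
\]
whose solution has \(b_nT_n\approx n(1+\ln n/\ell)\), with \(T_n\) roughly proportional to \((1+\ln n/\ell)^\ell\). We make such a solution into a barrier and examine the last time the total weight is below it.

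\subsection{A barrier and its threshold classes}

We may assume \(\rho_0>0\). For \(1\le n\le k\), let \(\sigma_n\) be the first \(j\) with \(|\cS_j|=n\), and let \(\sigma_n=\infty\) if there is none. When \(\sigma_n\) is finite, put \(V_n:=W_{\sigma_n}\).

Fix an integer \(M\ge1\) such that \(N:=10^4M\) is less than \(k\). Put \(z(s)=0\) for \(M\le s\le N\), and define \(z=z(s)\ge0\) for \(s\ge N\) by
\begin{equation}\label{eq:z}
s=Ne^{z}(1+z)^2 .
\end{equation}
This function is continuous, has \(0\le z'(s)\le1/s\) for \(s\neq N\), and satisfies \(z(k)\le\ln k\). For integers \(M\le n\le k\), define
\[
z_n:=z(n),\qquad P_n:=n\Bigl(1+\frac{z_n}{\ell}\Bigr),\qquad b_n:=\frac{P_n}{T_n},
\]
where \(T_M,\dots,T_k\) are determined by \(T_k=P_k/W_0\) and \(T_{n+1}=(1+1/P_n)T_n\). Finally, let \(\Delta_n:=\lfloor n/(z_n+2)\rfloor\). All of these quantities are deterministic.

\begin{lemma}\label{lem:barrier}
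The barrier has the following properties.
\begin{enumerate}
\item[(a)] \(b_M=\dots=b_N\le b_{N+1}\le\dots\le b_k=W_0\), and \(T_n=M/b_M+\sum_{i=M}^{n-1}1/b_i\).
\item[(b)] For \(n>N\), we have \(n/(2z_n+4)\le\Delta_n\le n-M\) and
\[
b_n-b_{n-\Delta_n}\le\frac{\Delta_n(z_n+2)}{\ell T_n}.
\]
\item[(c)] For \(n\ge N\), we have \(b_MT_n\ge N(1+z_n/2)^2\).
\item[(d)] \(b_M\le M\Gamma\rho_0\).
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The definitions give \(T_M=M/b_M\), \(T_{i+1}-T_i=1/b_i\) and \(b_k=W_0\). They also give \(b_{i-1}=(P_{i-1}+1)/T_i\), so
\begin{equation}\label{eq:increment}
b_i-b_{i-1}=\frac{P_i-P_{i-1}-1}{T_i}=\frac{z_i+(i-1)(z_i-z_{i-1})}{\ell T_i}\in\Bigl[0,\frac{z_i+1}{\ell T_i}\Bigr].
\end{equation}
This increment is zero for \(i\le N\).

(b) By \eqref{eq:z} we have \(n\ge z_n+2\), so rounding down loses at most a factor \(2\). Also \(\Delta_n\le n/2\le n-M\). Since \(P_i\ge i\),
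\[
\frac{T_n}{T_{n-\Delta_n}}\le\prod_{i=n-\Delta_n}^{n-1}\Bigl(1+\frac1i\Bigr)=\frac{n}{n-\Delta_n}\le\frac{z_n+2}{z_n+1}.
\]
So each increment \eqref{eq:increment} with \(n-\Delta_n<i\le n\) is at most \((z_n+2)/(\ell T_n)\).

(c) and (d) We have \(\ln(T_n/T_M)=\sum_{i=M}^{n-1}\ln(1+1/P_i)\). Concavity of the logarithm gives
\begin{equation}\label{eq:concave}
\ln\Bigl(1+\frac1{ia}\Bigr)\ge\frac1a\ln\Bigl(1+\frac1i\Bigr)=\int_i^{i+1}\frac{ds}{sa}\qquad(a\ge1).
\end{equation}
Use \eqref{eq:concave} for a lower bound and \(\ln(1+1/P_i)\le1/P_i\) for an upper bound. As \(z\) is nondecreasing, we obtain
\[
J_n\le\ln\frac{T_n}{T_M}\le J_n+1,\qquad\text{where}\quad J_n:=\int_M^n\frac{ds}{s(1+z(s)/\ell)} .
\]
For \(s>N\) we have \(ds/s=(1+2/(1+z))\,dz\). Hence, for \(n\ge N\),
\[
J_n=\ln10^4+\ell\ln\Bigl(1+\frac{z_n}\ell\Bigr)+2\int_0^{z_n}\frac{dz}{(1+z)(1+z/\ell)} .
\]
The last integral is nonnegative. Splitting it at \(\min\{z_n,\ell\}\) bounds it by \(\ln\lambda+\int_\ell^\infty\ell z^{-2}\,dz=\ln\lambda+1\). Therefore
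\[
10^4(1+z_n/\ell)^\ell\le\frac{T_n}{T_M}\le10^4e^3\lambda^2(1+z_n/\ell)^\ell .
\]
Part (c) follows from \(b_MT_n=MT_n/T_M\) and \(\ell\ge2\). Part (d) follows from \(b_M/M=1/T_M\), \(T_k=(1+z_k/\ell)/\rho_0\) and \(z_k\le\ln k\).
\end{proof}

\begin{definition}\label{def:crowded}
The \emph{low class} at threshold \(\theta\ge0\) after round \(j\) is
\[
\cL_j(\theta):=\{A\in\cS_j:w_j(A)\le\theta\}.
\]
Let \(N<n\le k\) and \(\sigma_n<\infty\). A threshold \(\theta=v/(\ell T_n)\) is \emph{crowded at level \(n\)} if
\[
0\le v\le z_n+3\qquad\text{and}\qquad|\cL_{\sigma_n}(\theta)|>\Delta_n\,e^{v-z_n-3}.
\]
\end{definition}

If some threshold is crowded, then the largest current weight not exceeding it is also crowded. So there is a smallest crowded threshold, and it is \(\cE_{\sigma_n}\)-measurable.

\subsection{A supermartingale for the low class}

The next lemma holds in any \(\ell\)-capped game. In it, \(\Pi_j\) plays the role of the survival probability of a low element that is attacked at the highest permitted rate.

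\begin{lemma}\label{lem:supermartingale}
Let \(\sigma\) be a stopping time, and let \(\theta\ge0\) and \(q\in(0,1]\) be \(\cE_\sigma\)-measurable. For \(\sigma\le j\le k\), put
\[
L_j:=|\cL_\sigma(\theta)\cap\cS_j|,\qquad
\pi_j:=\min\Bigl\{1,\frac{\ell\theta}{W_j}\Bigr\},\qquad
\Pi_j:=\prod_{i=\sigma}^{j-1}(1-\pi_i),
\]
with \(\pi_j:=1\) if \(W_j=0\). Then
\[
Z_j:=\begin{cases}\bigl(1-\frac{q}{2\Pi_j}\bigr)^{L_j},&\Pi_j\ge q,\\[3pt]0,&\Pi_j<q,\end{cases}
\]
is a supermartingale with values in \([0,1]\). Consequently, on \(\{\sigma<\infty\}\),
\[
\Pr\bigl(\Pi_j\ge q\text{ and }L_j\le M\text{ for some }j\ge\sigma\bigm|\cE_\sigma\bigr)\le2^Me^{-qL_\sigma/2}.
\]
\end{lemma}

\begin{proof}
Condition on \(\cE_j\), which determines \(\Pi_{j+1}\). If \(\Pi_{j+1}<q\), then \(Z_{j+1}=0\le Z_j\). Otherwise \(\Pi_j\ge q\) and \(\pi_j=\ell\theta/W_j<1\). Put \(\alpha:=1-q/(2\Pi_{j+1})\in[1/2,1)\).

Weights never increase, so the elements counted by \(L_j\) still have weight at most \(\theta\). By \eqref{eq:cap}, the count drops by one with probability at most \(\pi_jL_j\), and otherwise stays the same. Bernoulli's inequality now gives
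\begin{align*}
\E[Z_{j+1}\mid\cE_j]
&\le\alpha^{L_j}\bigl(1+\pi_jL_j(\alpha^{-1}-1)\bigr)\\
&\le\bigl(\alpha+\pi_j(1-\alpha)\bigr)^{L_j}
=\bigl(1-(1-\pi_j)(1-\alpha)\bigr)^{L_j}=Z_j .
\end{align*}
If \(\Pi_j\ge q\) and \(L_j\le M\), then \(Z_j\ge2^{-M}\). Since \(Z_\sigma=(1-q/2)^{L_\sigma}\le e^{-qL_\sigma/2}\), the last claim is the maximal inequality for nonnegative supermartingales.
\end{proof}

\subsection{Integrating over thresholds}

When no threshold is crowded, the total weight must fall faster than the barrier.

\begin{lemma}\label{lem:layer}
Let \(N<n\le k\). If \(\sigma_{n-\Delta_n}<\infty\) and no threshold is crowded at level \(n\), then
\[
V_n-V_{n-\Delta_n}>b_n-b_{n-\Delta_n}.
\]
\end{lemma}

\begin{proof}
Let \(\cD=\cS_{\sigma_n}\setminus\cS_{\sigma_{n-\Delta_n}}\), a set of \(\Delta_n\) elements. The weights of the other elements do not increase. By the layer-cake identity,
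\begin{align*}
V_n-V_{n-\Delta_n}
&\ge\sum_{A\in\cD}w_{\sigma_n}(A)
=\int_0^\infty|\cD\setminus\cL_{\sigma_n}(\theta)|\,d\theta\\
&\ge\frac{\Delta_n}{\ell T_n}\int_0^{z_n+3}\bigl(1-e^{v-z_n-3}\bigr)\,dv
>\frac{\Delta_n(z_n+2)}{\ell T_n}.
\end{align*}
Lemma~\ref{lem:barrier}(b) finishes the proof.
\end{proof}

\begin{lemma}\label{lem:level}
For every integer \(1\le M\le k\),
\[
\Pr\bigl(\sigma_M<\infty\text{ and }V_M>M\Gamma\rho_0\bigr)\le e^{-M}.
\]
\end{lemma}

\begin{proof}
If \(k\le10^4M\), the event is impossible, since \(V_M\le k\rho_0\). Otherwise, use the barrier constructed for this \(M\). For \(N<n\le k\), let \(B_n\) be the event that \(\sigma_M<\infty\), some threshold is crowded at level \(n\), and \(V_i>b_i\) for all \(M\le i<n\).

\emph{One of the events \(B_n\) must occur.} Suppose that \(\sigma_M<\infty\) and \(V_M>M\Gamma\rho_0\). By Lemma~\ref{lem:barrier}(a) and (d), we have \(V_i\ge V_M>b_M=b_i\) for \(M\le i\le N\), whereas \(V_k=b_k\). Let \(n>N\) be the smallest index with \(V_n\le b_n\). Then \(V_n-V_{n-\Delta_n}<b_n-b_{n-\Delta_n}\). By Lemma~\ref{lem:layer}, some threshold is crowded at level \(n\), so \(B_n\) occurs.

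\emph{On \(B_n\), little time remains.} If \(\sigma_n\le j<\sigma_M\) and \(|\cS_j|=i\), then \(W_j\ge V_{i-1}>b_{i-1}\ge b_M\). For each \(M<i\le n\), exactly one deleting round starts with \(i\) elements. The number of idle rounds up to \(\sigma_M\) is \(\sigma_M-(k-M)\le M\). Hence, by Lemma~\ref{lem:barrier}(a),
\begin{equation}\label{eq:time}
\sum_{j=\sigma_n}^{\sigma_M-1}\frac1{W_j}\le\frac M{b_M}+\sum_{i=M}^{n-1}\frac1{b_i}=T_n .
\end{equation}

\emph{Each \(B_n\) is unlikely.} Condition on a history \(\cE_{\sigma_n}\) with a crowded threshold, and let \(\theta=v/(\ell T_n)\) be the smallest one. Apply Lemma~\ref{lem:supermartingale} with \(\sigma=\sigma_n\) and \(q=e^{-v-1}\). On \(B_n\), inequality \eqref{eq:time} and Lemma~\ref{lem:barrier}(c) give, for \(j\) ranging over \(\sigma_n\le j<\sigma_M\),
\[
\sum_j\pi_j\le v,\qquad
\max_j\pi_j\le\frac v{b_MT_n}\le\frac3N,\qquad
\sum_j\pi_j^2\le\frac{v^2}{b_MT_n}\le\frac9N .
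\]
Here we used \(v\le z_n+3\le3(1+z_n/2)\). Since \(1-\pi\ge e^{-\pi-\pi^2}\) for \(0\le\pi\le1/2\), it follows that \(\Pi_{\sigma_M}\ge q\). Also \(L_{\sigma_M}\le M\). Thus \(B_n\) implies the event bounded in Lemma~\ref{lem:supermartingale}.

By Definition~\ref{def:crowded}, Lemma~\ref{lem:barrier}(b) and \eqref{eq:z},
\[
\frac{qL_{\sigma_n}}2\ge\frac{\Delta_ne^{-z_n-4}}2\ge\frac{N(1+z_n)^2}{4e^4(z_n+2)}\ge\frac{N(1+z_n)}{8e^4}\ge22M(1+z_n).
\]
Equation \eqref{eq:z} also gives \(n/N\le e^{3z_n}\). Therefore
\[
\Pr(B_n)\le2^Me^{-22M(1+z_n)}\le e^{-21M}(N/n)^2 .
\]
The sum over \(n>N\) is at most \(Ne^{-21M}=10^4Me^{-21M}\le e^{-M}\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:capped}]
We always have \(\rho_j\le W_0=k\rho_0\), so we may assume \(t\le k\). With probability at least \(1-\sum_{M\ge t}e^{-M}\ge1-2e^{-t}\), none of the events in Lemma~\ref{lem:level} with \(M\ge t\) occurs. In that case, consider any \(j\) with \(u:=|\cS_j|\ge1\), and put \(M=\max\{u,t\}\). Then \(\sigma_M\le j\), and
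\[
\rho_j\le\frac{V_M}u\le\frac Mu\,\Gamma\rho_0\le t\,\Gamma\rho_0 .
\]
Integrating this tail bound gives \(\E[\max_j\rho_j]\le(1+\sum_{t\ge1}2e^{-t})\Gamma\rho_0\le3\Gamma\rho_0\).
\end{proof}

\section{Potential Analysis for an Arbitrary Rule}\label{sec:potential}

Partition \(X\) into optimal clusters \(A_1,\dots,A_k\), so that \(\opt_k(X)=\sum_\nu\opt_1(A_\nu)\). A cluster is \emph{covered} once a center has been selected from it. After round \(j\), let \(H_j\) and \(U_j\) be the unions of the covered and uncovered clusters, and let \(u_j\ge k-j\) be the number of uncovered clusters. Put \(\rho_j=\phi(U_j,C_j)/u_j\), with \(\rho_j=0\) if \(u_j=0\). Let \(\cF_j\) be the history through round \(j\), including the randomness used by the rule.

The selected center is one of the \(\ell\) candidates. Hence
\begin{equation}\label{eq:union}
\Pr(Y_{j+1}=x\mid\cF_j)\le\ell\,p_{C_j}(x)\qquad\text{for all }x\in X.
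\end{equation}
The only geometric fact we need is the following. It is due to \citet[Lemma~3.1]{av2007} for \(C=\varnothing\), with \(2\) in place of \(5\), and to \citet[Lemma~4.1]{mrs2020} otherwise.

\begin{lemma}\label{lem:five}
For every finite \(C\subset\R^d\) with \(p_C\) defined, and every nonempty \(A\subseteq X\),
\[
\sum_{x\in A}p_C(x)\,\phi(A,C\cup\{x\})\le5\,p_C(A)\,\opt_1(A).
\]
\end{lemma}

The next bound is essentially that of \citet[Lemma~B.2]{gort2023}. We include its short proof.

\begin{lemma}\label{lem:covered}
For \(1\le j\le k\), we have \(\E[\phi(H_j,C_j)]\le5\ell k^{1-1/\ell}\opt_k(X)\).
\end{lemma}

\begin{proof}
Fix an optimal cluster \(A\). Let \(a_i=p_{C_{i-1}}(A)\) if \(A\) is uncovered before round \(i\), and \(a_i=0\) otherwise. When all candidates lie in \(A\), the rule must select from \(A\). So, given \(\cF_{i-1}\), the cluster is first covered in round \(i\) with probability at least \(a_i^\ell\). This implies \(\sum_{i=1}^k\E[a_i^\ell]\le1\), and H\"older's inequality gives \(\sum_{i=1}^k\E[a_i]\le k^{1-1/\ell}\).

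Charge \(A\) its cost immediately after it is first covered, and zero if it is never covered. By \eqref{eq:union} and Lemma~\ref{lem:five}, the expected charge is at most \(5\ell\,\opt_1(A)\sum_i\E[a_i]\). Costs never increase, so summing over the clusters proves the lemma.
\end{proof}

For \(u\ge1\), define
\[
G(u):=\min\Bigl\{u,\ c_3\lambda^2\Bigl(1+\frac{\ln u}\ell\Bigr)^{\ell-1}\Bigr\},\qquad c_3:=3\cdot10^4e^3 .
\]

\begin{lemma}\label{lem:future}
If \(1\le s\le k\) and \(u_s\ge1\), then \(\E[\rho_k\mid\cF_s]\le G(u_s)\rho_s\).
\end{lemma}

\begin{proof}
Condition on \(\cF_s\). Take the uncovered clusters as elements, with weights \(w_j(A)=\phi(A,C_j)\), and delete a cluster when it becomes covered. The weights never increase. By \eqref{eq:union}, an uncovered cluster \(A\) is deleted in round \(j+1\) with probability at most \(\ell w_j(A)/\phi(X,C_j)\). This implies \eqref{eq:cap}, because \(\phi(X,C_j)\ge\phi(U_j,C_j)\).

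There are \(k-s\le u_s\) rounds left. After padding with idle rounds, we therefore have an \(\ell\)-capped game on \(u_s\le k\) elements. Theorem~\ref{thm:capped} gives the second term in the minimum. The first term holds since \(\rho_k\le\phi(U_s,C_s)=u_s\rho_s\).
\end{proof}

\paragraph{Proof of the upper bounds in Theorem~\ref{thm:main}.}
Let \(I_j\) be the indicator that round \(j\) is \emph{wasted}, meaning \(Y_j\in H_{j-1}\). Every other round covers a new cluster. Hence \(u_k=\sum_{j=2}^kI_j\) and
\[
\phi(U_k,C_k)=\sum_{j=2}^kI_j\rho_k .
\]
If \(I_j=1\), then \(u_j=u_{j-1}\ge k-j+1\) and \(\rho_j\le\rho_{j-1}\). The function \(G(u)/u\) is nonincreasing, because \((1+x/\ell)^{\ell-1}e^{-x}\) decreases for \(x\ge0\). By Lemma~\ref{lem:future} and \eqref{eq:union},
\begin{align*}
\E[I_j\rho_k\mid\cF_{j-1}]
&\le\frac{\ell\,\phi(H_{j-1},C_{j-1})}{\phi(X,C_{j-1})}\cdot G(u_{j-1})\,\frac{\phi(U_{j-1},C_{j-1})}{u_{j-1}}\\
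&\le\ell\,\phi(H_{j-1},C_{j-1})\,\frac{G(k-j+1)}{k-j+1}.
\end{align*}
The sum \(\sum_{u=1}^{k-1}G(u)/u\) is at most \(k-1\). It is also at most
\[
c_3\lambda^2\Bigl(1+\int_0^{\ln k}(1+x/\ell)^{\ell-1}\,dx\Bigr)=c_3\lambda^2\Lambda^\ell .
\]
Sum over \(j\), add the covered cost, and apply Lemma~\ref{lem:covered} to obtain
\[
R(k,\ell)\le5\ell k^{1-1/\ell}\Bigl(1+\ell\min\{k-1,\ c_3\lambda^2\Lambda^\ell\}\Bigr).
\]
This proves the general upper bound, and also the bound \(R(k,\ell)\le5\ell^2k^2\) needed for (iii). \qed

\section{Lower Bounds}\label{sec:lower}

For \(n\ge1\), write
\[
\Lambda_n:=1+\frac{\ln n}\ell,\qquad
\lambda_n:=1+\min\{\ell,\ln n\},\qquad
\kappa_n:=\lambda_n^{\ln n/(\ell+\ln n)} .
\]
Note that \(1\le\kappa_n\le\lambda_n\) and that \(\kappa_n\) is nondecreasing in \(n\). We prove the following slightly stronger form of the lower bounds.

\begin{theorem}\label{thm:lower}
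There is an absolute constant \(c>0\) such that for all \(\ell\ge2\),
\[
g(k,\ell)\ge c\,\frac{\Lambda^{\ell-1}}{\kappa_k}\quad(k\ge2),\qquad
R(k,\ell)\ge c\,\frac{\ell^2k^{1-1/\ell}\Lambda^\ell}{\kappa_k}\quad(k\ge4).
\]
\end{theorem}

\subsection{A fixed ranking protects the heaviest elements}

Consider elements \(1,2,\dots\) with fixed positive weights \(w_1,w_2,\dots\), finite in number. In this section, \(b_j:=w_1+\dots+w_j\). The \emph{ranking adversary} requests \(\ell\) samples in each round and deletes the sampled element of largest index.

\begin{lemma}\label{lem:ranking}
If \(w_1\ge\dots\ge w_{i-1}\), then under the ranking adversary,
\[
\Pr(i\text{ is the last survivor})\le\prod_{j=1}^{i-1}\Bigl(1+\frac{w_i}{b_j}\Bigr)^{-\ell}.
\]
\end{lemma}

\begin{proof}
Call a round \emph{relevant} if all of its samples have index at most \(i\). These are exactly the rounds that delete an element of index at most \(i\). Suppose that \(i\) is alive, together with \(j\ge1\) elements of smaller index. Their total weight \(Q\) is at most \(b_j\). Conditioned on a round being relevant, its samples are independent and weight-proportional on these \(j+1\) elements. Element \(i\) is spared only if it is not sampled, which has probability
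\[
\Bigl(\frac Q{Q+w_i}\Bigr)^\ell\le\Bigl(1+\frac{w_i}{b_j}\Bigr)^{-\ell}.
\]
To be the last survivor, \(i\) must be spared once for each of \(j=i-1,\dots,1\).
\end{proof}

We now choose weights that make these probabilities summable. Let \(m:=\lceil e^{20}\rceil\) and \(c_4:=4e^6m\).

\begin{lemma}\label{lem:weights}
For all \(n\ge1\) and \(\ell\ge2\), there are weights \(w_1\ge\dots\ge w_n>0\), with \(w_i=1\) for \(i\le\min\{m,n\}\), such that
\begin{enumerate}
\item[(a)] \(\sum_{m<i\le n}\prod_{j=1}^{i-1}(1+w_i/b_j)^{-\ell}\le1/10\);
\item[(b)] \(\sum_{j=1}^n1/b_j\ge\Lambda_n^\ell/(c_4\kappa_n)\);
\item[(c)] \(b_n/n\le c_4\kappa_n\Lambda_n^{1-\ell}\).
\end{enumerate}
\end{lemma}

\begin{proof}
If \(n\le m\), unit weights work, since \(\Lambda_n^\ell\le n\le m\). Assume \(n>m\), and put
\[
\delta(x):=3+\ln\lambda_n+2\ln(1+x/\lambda_n),\qquad y_i:=\ln i+\delta(\ln i).
\]
Start with \(w_1=\dots=w_m=1\) and \(T_m:=1+y_m/\ell\). For \(m<i\le n\), define
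\[
T_i:=T_{i-1}+\frac1{b_{i-1}},\qquad w_i:=\frac{y_i}{\ell T_i}.
\]
Then \(b_iT_i=b_{i-1}T_{i-1}+1+y_i/\ell\). Since \(y_i\) is increasing, induction gives
\begin{equation}\label{eq:bT}
b_iT_i\le i(1+y_i/\ell)\qquad(m\le i\le n).
\end{equation}

\emph{The weights are nonincreasing.} For \(x\ge20\) we have \(1+\delta'(x)\le1.1\). For \(m\le i<n\) we have \(y_i\ge20\), so \eqref{eq:bT} gives
\[
y_{i+1}-y_i\le\frac{1.1}i\le\frac{y_i}{i(1+y_i/2)}\le\frac{y_i}{b_iT_i}.
\]
Thus \(y_{i+1}/y_i\le1+1/(b_iT_i)=T_{i+1}/T_i\). The sequence \(y_i/(\ell T_i)\) is therefore nonincreasing, and its value at \(i=m\) is less than \(1\).

\emph{Part (a).} Using \(\ln\lambda_n\le\ell\) and \(\ell\ge2\),
\[
T_m\le2+\tfrac12\bigl(\ln m+3+2\ln(1+\ln m)\bigr)<17<\ln(m/2)\le\sum_{j=2}^{m-1}\frac1j .
\]
Consequently,
\begin{equation}\label{eq:Tsum}
T_i\le\sum_{j=2}^{i-1}\frac1{b_j}\qquad(m\le i\le n).
\end{equation}
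For \(j<i\) we have \(w_i\le w_{j+1}\), and so \(\ln(1+w_i/b_j)\ge w_i/(b_j+w_i)\ge w_i/b_{j+1}\). By \eqref{eq:Tsum}, the \(i\)th product in (a) is at most
\[
e^{-\ell w_iT_i}=e^{-y_i}=\frac{e^{-3}\lambda_n}{i(\lambda_n+\ln i)^2}.
\]
The sum over \(i>m\) is at most \(e^{-3}\int_0^\infty\lambda_n(\lambda_n+x)^{-2}\,dx=e^{-3}<1/10\).

\emph{Parts (b) and (c).} From \(T_{i+1}/T_i=1+1/(b_iT_i)\), \eqref{eq:bT} and \eqref{eq:concave},
\[
\ln\frac{T_n}{T_m}\ge\int_{\ln m}^{\ln n}\frac{\ell\,dx}{\ell+x+\delta(x)}
\ge\ell\ln\frac{\ell+\ln n}{\ell+\ln m}-\int_0^{\ln n}\frac{\ell\,\delta(x)}{(\ell+x)^2}\,dx .
\]
The first term on the right is at least \(\ln(\Lambda_n^\ell/m)\). For \(0\le x\le\ln n\) we have \(x/\lambda_n\le1+x/\ell\). So the last integral is at most
\[
\frac{\ln n}{\ell+\ln n}\ln\lambda_n+\int_0^\infty\frac{3+2\ln(2+v)}{(1+v)^2}\,dv=\ln\kappa_n+3+4\ln2<\ln\kappa_n+6 .
\]
Since \(T_m\ge1\), we get \(T_n\ge\Lambda_n^\ell/(e^6m\kappa_n)\). Together with \eqref{eq:Tsum}, this proves (b). Finally, \(y_n\le3\ln n+3+\ell\), so \(1+y_n/\ell\le4\Lambda_n\). By \eqref{eq:bT}, \(b_n/n\le4\Lambda_n/T_n\), which proves (c).
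\end{proof}

\paragraph{Proof of the lower bound on \(g\).}
Run the ranking adversary on the weights of Lemma~\ref{lem:weights} with \(n=k\). By Lemma~\ref{lem:ranking} and part (a), the last survivor has weight \(1\) with probability at least \(9/10\). Thus \(\E[\rho_{k-1}]\ge9/10\), while \(\rho_0\le c_4\kappa_k\Lambda^{1-\ell}\) by part (c). This proves the first bound in Theorem~\ref{thm:lower}, and completes the proof of Theorem~\ref{thm:process}. \qed

\subsection{The losses multiply on a Euclidean instance}\label{sec:instance}

The instance makes the algorithm run in two stages. In the first, as in \citet{gort2023}, the rule covers a cluster through an outlier. In the second, that cluster competes with points carrying the weights of Lemma~\ref{lem:weights}.

\paragraph{Construction.}
Fix \(k\ge4\) and \(\ell\ge2\). Let \(r=\lfloor k/2\rfloor-1\) and \(n=k-2-r\); both are at least \(k/5\). Take \(w_1,\dots,w_n\) from Lemma~\ref{lem:weights}, and put
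\[
T:=\sum_{j=1}^n\frac1{b_j},\qquad
\mu:=\lceil\ell r^{1-1/\ell}\rceil\le\tfrac32\ell r^{1-1/\ell}.
\]
Let \(e_0,e_0',e_1,\dots,e_r,f_1,\dots,f_n\) be orthonormal vectors. Let \(D\) be an integer that is sufficiently large in terms of \(k\) and \(\ell\). The multiset \(X\) consists of:
\begin{itemize}
\item \(D\) copies of the origin;
\item \(\mu\) copies of \(h:=\sqrt{D-1}\,e_0\), and one \emph{outlier} \(h':=h+e_0'\);
\item \(r\) \emph{decoys} \(\sqrt{8\ell D}\,e_i\), for \(1\le i\le r\);
\item \(n\) \emph{targets} \(x_i:=\sqrt{\mu\ell Tw_i}\,f_i\), for \(1\le i\le n\).
\end{itemize}
There are \(k+1\) distinct locations. Placing centers at all of them except \(h'\) shows that \(0<\opt_k(X)\le1\). Once the origin is a center, a new center at one location does not affect the cost of any other location, except within the pair \(h,h'\).

\paragraph{Rule.}
Select the candidate that appears first in the list
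\[
\text{origin},\quad h',\quad\text{the decoys},\quad h,\quad x_n,\ x_{n-1},\ \dots,\ x_1 .
\]

\begin{lemma}\label{lem:stage-one}
With probability at least \(1/100\), the first \(r+2\) centers are the origin, the outlier and the \(r\) decoys.
\end{lemma}

\begin{proof}
The first center is the origin with probability tending to \(1\) as \(D\to\infty\). Condition on this. Consider one of the next \(\lceil r/2\rceil\) rounds, and suppose that only decoys have been selected since the origin. At least \(r/2\) decoys remain, each of cost \(8\ell D\). The outlier costs \(D\). The cost of the targets does not depend on \(D\), so for large \(D\) the targets and the copies of \(h\) together cost at most \(2\ell r^{1-1/\ell}D\). The total cost therefore lies between \(4\ell rD\) and \(11\ell rD\).

The outlier is selected whenever it is a candidate. The probability of this is at most \(1/(4r)\), and at least
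\[
1-\Bigl(1-\frac1{11\ell r}\Bigr)^\ell\ge1-e^{-1/(11r)}\ge\frac1{22r}.
\]
A target or a copy of \(h\) is selected only if all candidates are of these two kinds. This has probability at most \((r^{-1/\ell}/2)^\ell\le1/(4r)\).

So a decoy is selected with probability at least \(1-1/(2r)\). It follows that each of the \(\lceil r/2\rceil\) rounds is reached, with only decoys selected since the origin, with probability at least \(1/2\). The probability that the first later center other than a decoy is the outlier is therefore at least
\[
\frac r2\cdot\frac12\cdot\frac1{22r}=\frac1{88}.
\]
After the outlier is selected, every cost other than that of a decoy is bounded independently of \(D\). The remaining decoys are thus selected next with probability tending to \(1\). Taking \(D\) large proves the lemma.
\end{proof}

\paragraph{Proof of the lower bound on \(R\).}
Condition on the event in Lemma~\ref{lem:stage-one}. There are \(n\) rounds left and \(n+1\) locations of positive cost. Target \(x_i\) costs \(\mu\ell Tw_i\), and the copies of \(h\) cost \(\mu\) in total. Divide these costs by \(\mu\ell T\), and regard \(h\) as element \(n+1\), of weight \(w_{n+1}=1/(\ell T)\). The remaining rounds are exactly those of the ranking adversary, and the final cost is \(\mu\ell T\) times the weight of the last survivor.

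By Lemma~\ref{lem:ranking},
\[
\Pr(h\text{ is the last survivor})\le\prod_{j=1}^n\Bigl(1+\frac{w_{n+1}}{b_j}\Bigr)^{-\ell}\le\frac1{1+\ell w_{n+1}T}=\frac12 .
\]
By Lemmas~\ref{lem:ranking} and~\ref{lem:weights}(a), the last survivor has index in \((m,n]\) with probability at most \(1/10\). It is therefore a target of weight \(1\) with probability at least \(2/5\). Removing the conditioning and using Lemma~\ref{lem:weights}(b),
\[
R(k,\ell)\ge\frac{\mu\ell T}{250}\ge\frac{\ell^2r^{1-1/\ell}\Lambda_n^\ell}{250\,c_4\kappa_n}.
\]
We have \(r^{1-1/\ell}\ge k^{1-1/\ell}/5\) and \(\kappa_n\le\kappa_k\). Also \(\Lambda\le\Lambda_n(1+\ln5/\ell)\), so \(\Lambda_n^\ell\ge\Lambda^\ell/5\). This proves Theorem~\ref{thm:lower}. \qed

\medskip
The repeated points are only a convenience. Separate the copies by a small distance and give them the same rank. The total cost stays bounded away from zero during all \(k\) rounds, so both the optimum and the expected final cost converge to their original values as this distance tends to zero.

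\paragraph{Completing the proof of Theorem~\ref{thm:main}.}
The general lower bound follows from Theorem~\ref{thm:lower} and \(\kappa_k\le\lambda\). For fixed \(\ell\), we have \(\lambda=O(1)\) and \(\Lambda=\Theta(\log k)\), which gives (i). In the setting of (ii), the factors \(\ell\), \(\lambda\) and \(k^{1/\ell}\) are \(k^{o(1)}\), and \(\Lambda^\ell=k^{\gamma\ln(1+1/\gamma)+o(1)}\). Finally, if \(\ell\ge\ln^2k\), then
\[
\ln\kappa_k\le\frac{\ln^2k}\ell\le1,\qquad
\ell\ln\Lambda\ge\ln k-\frac{\ln^2k}{2\ell}\ge\ln k-\frac12,\qquad
k^{1/\ell}\le e .
\]
Theorem~\ref{thm:lower} then gives \(R(k,\ell)=\Omega(\ell^2k^2)\), matching the upper bound of Section~\ref{sec:potential}. \qed

\section{Concluding Remarks}

We have determined the worst-case ratio of \(k\)-means++ with an arbitrary selection rule up to constant factors when \(\ell\) is fixed and when \(\ell\ge\ln^2k\). In between, our bounds differ by a factor \(O(\min\{\ell,\log k\}^3)\), and removing this factor remains open. The lower bounds show that adaptivity gains the adversary no more than this factor: a fixed ranking of the points, with no lowering of weights in the game, already comes that close to the worst case.

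\end{document}
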